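\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathcal E}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dress}[1]{\xrightarrow{\;#1\;}}

\begin{document}

\begin{center}
{\large\bf Soliton resolution for the nonautonomous mixed\\ mKdV-sine-Gordon hierarchy}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The nonautonomous mixed mKdV/sine-Gordon hierarchy is solved for all pulses of finite energy and arbitrary locally integrable coefficients. Every pulse is shown to resolve into solitons, up to a uniformly small remainder, whenever the integrated coefficients tend to infinity in any manner. This condition on the medium is sharp, and no smallness, weighted decay or spectral assumption is made on the pulse. In the nonresonant case the positions and phases of the solitons are computed, which gives the mKdV to sine-Gordon transition law in the presence of arbitrary radiation.
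\end{abstract}

\section{Introduction}

Konno, Kameyama and Sanuki found that a lattice in a weak dislocation potential obeys an integrable combination of the mKdV and sine-Gordon (SG) equations \cite{konno}. The same combination governs few cycle optical pulses \cite{LM}, with the two pure equations as limiting regimes \cite{LS}. Gomes, de Melo, Ymai and Zimerman \cite{gomes} allowed the medium to vary,
\begin{equation}\label{mixed}
\phi_{xt}+\alpha(t)\Big(\phi_{xxxx}+\tfrac32\phi_x^2\phi_{xx}\Big)=\beta(t)\sin\phi ,
\end{equation}
and obtained by dressing the exact solitons which pass from one regime to the other. Later work provided B\"acklund transformations and conservation laws \cite{mplb}, a numerical study of the transitions \cite{popov}, and periodic solutions of the mixed model \cite{khasanov}. To our knowledge the long time behaviour of a general pulse has not been determined, even for constant nonzero $\alpha$ and $\beta$.

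The closest results concern the pure equations. Soliton resolution was proved in \cite{CL} for mKdV and in \cite{CLL} for SG in laboratory coordinates. Both papers treat generic data in weighted Sobolev spaces, with finitely many simple eigenvalues and no spectral singularities. The Cauchy problem for mKdV is solved at very low regularity \cite{HKV}, while the global result of \cite{PS} for the characteristic form of SG requires smallness. Resolution has recently been established for the Benjamin--Ono equation \cite{GGM,PT}, whose Lax operator, unlike ours, is self-adjoint.

This paper extends the description of \cite{gomes} from solitons to \emph{all pulses of finite energy}, for the whole hierarchy containing (\ref{mixed}). We show that the Cauchy problem is globally well posed, and that the solution depends only on the integrals of the coefficients (Theorem 1). When these integrals escape to infinity, the pulse splits into pure soliton states which carry exactly its eigenvalues (Theorem 2). Infinitely many eigenvalues, multiple eigenvalues and singular continuous or atomic parts of the radiation measure are all allowed, and the coefficients need not have a sign or a limit. In the nonresonant case we compute the outgoing solitons (Theorem 3). For (\ref{mixed}) we also find that all but countably many mixtures of the two terms break every bound state of a given pulse.

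Several ideas are borrowed. Dressing as a loop group action is developed in \cite{TU}, and flows are built from rational approximations in \cite{kotani}. Hardy space methods for square summable $SU(2)$ scattering go back to \cite{tsai}. That limits of translates should be reflectionless is the theme of \cite{BP,remling}, there for spatial shifts of self-adjoint operators. At stationary points of the phase we remove an exponential by forming a Wronskian, as is customary in Pad\'e approximation.

\section{Algebraic Formalism}

Put $u=\phi_x$ and $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, and let $\sigma_1,\sigma_3$ be the Pauli matrices. In its real sine-Gordon form, the hierarchy of \cite{gomes} is the zero curvature condition $X_t-T_x+[X,T]=0$ with
\[
X=-ik\sigma_3+\frac u2J,\qquad T=\sum_{j=-1}^N f_j(t)T_j,\qquad
T_{-1}=-\frac ik(\cos\phi\,\sigma_3+\sin\phi\,\sigma_1).
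\]
For $j\ge0$, $T_j=-ik^{2j+1}\sigma_3+\cdots$ is the usual AKNS polynomial \cite{FT}. It lies in $su(2)$ for real $k$, and its lower coefficients are differential polynomials in $u$ which vanish at $u=0$. The equation of motion is
\begin{equation}\label{hier}
u_t=\sum_{j=0}^Nf_j(t)K_j[u]-4f_{-1}(t)\sin\phi ,
\end{equation}
where $K_0=u_x$, $K_1=-\frac14(u_{xxx}+\frac32u^2u_x),\dots$ are the focusing mKdV flows. Each $K_j$ is the $x$-derivative of a differential polynomial. The real functions $f_j$ are only assumed locally integrable. We define
\[
F_j(t)=\int_0^tf_j,\qquad \theta(t,k)=\sum_{j=-1}^NF_j(t)k^{2j+1},\qquad
\lambda(t)=\sum_{j\neq0}|F_j(t)| .
\]
Eqn.~(\ref{mixed}) corresponds to $\theta=4Ak^3-B/(4k)$, with $A=\int_0^t\alpha$ and $B=\int_0^t\beta$.

The energy space $\E$ consists of the real $\phi$, taken modulo $2\pi$, with $e^{i\phi}-1\in H^1(\R)$. It contains all topological charges. We give it the $H^1$ distance between the functions $e^{i\phi}$, and write
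\[
M=\int u^2dx,\qquad P=\int|e^{i\phi}-1|^2dx,\qquad M+P=\|e^{i\phi}-1\|_{H^1}^2 .
\]
The notation $\phi_n\rightharpoonup\varphi$ means weak convergence of $e^{i\phi_n}-1$ in $H^1$. It implies $u_n\rightharpoonup\varphi_x$ in $L^2$, and every bounded sequence has such a subsequence. We call $\phi$ smooth if $e^{i\phi}-1$ lies in every $H^m$. Smooth fields are dense in $\E$.

Let $k=\xi+i\eta$ lie in the upper half plane $\C^+$. The Jost solutions are defined by
\[
\partial_x\psi_\mp=(X\pm ik)\psi_\mp,\qquad \psi_-(-\infty)=e_1,\qquad\psi_+(+\infty)=e_2 .
\]
For $\psi_-=(p,q)^T$ this reads
\begin{equation}\label{volt}
p(x)=1-\frac12\int_{-\infty}^xuq\,dy,\qquad q(x)=\frac12\int_{-\infty}^xe^{2ik(x-y)}up\,dy .
\end{equation}
Put $M_x=\int_{-\infty}^xu^2$. By Young's inequality the resulting operator on $p\in L^\infty(-\infty,x)$ has norm at most $M_x/8\eta$. Hence $\psi_-$ exists for $x\ll0$, extends to all $x$, and is analytic in $k$. Since $\partial_x|\psi_-|^2=-4\eta|q|^2$, we have
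\begin{equation}\label{bounds}
|\psi_-|\le1,\qquad |p-1|\le\frac{M_x}{8\eta},\qquad |q|\le\Big(\frac{M_x}{16\eta}\Big)^{1/2},\qquad q\in L^2,\qquad q(\pm\infty)=0 .
\end{equation}
The mirror statements hold for $\psi_+$. The Wronskian of two solutions of the equation for $\psi_-$ is a multiple of $e^{2ikx}$, so every solution bounded at $-\infty$ is a multiple of $\psi_-$, and similarly for $\psi_+$. We set
\[
\Psi=(\psi_-,\psi_+),\qquad a(k)=\det\Psi=p(+\infty,k).
\]
Then $|a|\le|\psi_\pm|\le1$, $a(-\bar k)=\overline{a(k)}$, and $\Psi(x,i\kappa)\to I$ as $\kappa\to\infty$. When $x$ is not displayed it is understood that $x=0$.

The two parts of the energy are read off from $a$. As $\kappa\to\infty$, (\ref{volt}) gives $4\kappa q(\cdot,i\kappa)\to u$ in $L^2$, and so
\begin{equation}\label{large}
a(i\kappa)=1-\frac{M+o(1)}{8\kappa}.
\end{equation}
For small $\kappa$, choose the branch $\phi(-\infty)=0$ and put $\chi=e^{-\phi J/2}\psi_-(x,i\kappa)$. Then
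\[
\chi_{1,x}=-\kappa(1-\cos\phi)\chi_1-\kappa\sin\phi\,\chi_2,\qquad
\chi_{2,x}+2\kappa\chi_2=\kappa(1-\cos\phi)\chi_2-\kappa\sin\phi\,\chi_1 .
\]
Thus $|\chi_2|$ is bounded by the convolution of $|e^{i\phi}-1|$ with $\kappa e^{-2\kappa x}1_{x>0}$. It follows that $\|\chi_2\|_\infty\le\frac12\sqrt{\kappa P}$ and $\|\chi_2\|_2\le\frac12\sqrt P$, and that $\|\chi_2\|_2\to0$ as $\kappa\to0$ by Plancherel's theorem. The first equation now gives $|\chi_1-1|\le\kappa P$ and
\begin{equation}\label{small}
\chi=e_1+O(\sqrt\kappa),\qquad |a(i\kappa)|=|\chi_1(+\infty)|=1-\tfrac12\kappa P+o(\kappa).
\end{equation}
The first estimate is uniform in $x$, with a constant depending only on $P$.

We shall use the following standard facts \cite{RR}. Let $f\not\equiv0$ be bounded and analytic in $\C^+$, with scalar, vector or matrix values. Then $\log|f|$ is subharmonic, and $-\pi^{-1}\log|f(s+i\epsilon)|\,ds$ converges vaguely as $\epsilon\to0$ to a signed measure $\mu[f]$ on $\R$. Its atoms are nonnegative, it is positive if $|f|\le1$, and
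\begin{equation}\label{poisson}
\log|f(k)|\le-\int\frac{\im k}{|k-s|^2}\,d\mu[f](s).
\end{equation}
For scalar $f$ one also has
\begin{equation}\label{type}
\mu[f](\{s_0\})=-\limsup_{y\downarrow0}\;y\log|f(s_0+iy)| .
\end{equation}
By its definition, $\mu$ is additive under multiplication by scalar functions. It is unchanged on an open interval if $f$ is multiplied by a matrix which is analytic near that interval and unitary on it.

Let $z_j=\xi_j+i\eta_j$ be the zeros of $a$ in $\C^+$, repeated according to multiplicity. These are the eigenvalues. We call $\nu=\mu[a]$ the radiation measure. Insert the Nevanlinna factorization of $a$ in (\ref{large}) and (\ref{small}). Fatou's lemma, followed by dominated convergence, yields
\begin{gather}
a(k)=\mathcal B(k)\exp\Big(i\int\frac{d\nu(s)}{s-k}\Big),\qquad
\mathcal B(k)=\prod_j\frac{k-z_j}{k-\bar z_j},\label{fact}\\
M=16\sum_j\eta_j+8\nu(\R),\qquad P=4\sum_j\frac{\eta_j}{|z_j|^2}+2\int\frac{d\nu(s)}{s^2}.\label{trace}
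\end{gather}
In particular $\nu(\{0\})=0$, only finitely many $z_j$ are imaginary, and $\sum\eta_j/|z_j|<\infty$. For rapidly decaying generic data, $d\nu=\frac1{2\pi}\log(1+|r|^2)\,ds$, where $r$ is the reflection coefficient. We make no such assumption. A field with $\nu=0$ will be called a \emph{soliton state}.

\begin{lemma}\label{zero}
For every $\phi\in\E$ and every $x$, $\mu[\psi_\pm(x,\cdot)]=0$.
\end{lemma}
\begin{proof}
The matrix which carries $\psi_-(y,k)$ to $\psi_-(x,k)$ is entire in $k$ and unitary for real $k$. Therefore $\mu=\mu[\psi_-(x,\cdot)]\ge0$ does not depend on $x$. Letting $x\to-\infty$ in (\ref{poisson}) gives $\mu=0$. The same argument applies to $\psi_+$.
\end{proof}

\begin{lemma}\label{weak}
Let $\phi_n\rightharpoonup\varphi$. Along a subsequence,
\[
\psi_\pm[\phi_n](x,k)\to d_\pm(k)\,\psi_\pm[\varphi](x,k),\qquad a[\phi_n]\to d_-d_+\,a[\varphi],
\]
locally uniformly. Here $d_\pm$ are analytic, $|d_\pm|\le1$ and $d_\pm(i\infty)=1$. If the convergence is strong, then $d_\pm=1$.
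\end{lemma}
\begin{proof}
The Jost solutions are bounded by $1$, analytic in $k$ and uniformly H\"older continuous in $x$, so a subsequence converges. The limit of $\psi_-[\phi_n]$ is a bounded solution of the limiting equation, hence a multiple $d_-\psi_-[\varphi]$. Letting $x\to-\infty$ in (\ref{bounds}) gives
\[
|d_-|\le1,\qquad |d_--1|\le\frac1{8\eta}\lim_{x\to-\infty}\limsup_nM_x[\phi_n].
\]
This proves the remaining claims for $d_-$, and $d_+$ is treated in the same way.
\end{proof}

If $a=d_-d_+a[\varphi]$, then each factor has the form (\ref{fact}), and the zeros and measures of the three factors add up to those of $a$.

\section{Construction of Finite Energy Solutions}

Let $\Omega$ be an annulus centred at $0$, and let $\theta$ be analytic in $\Omega$ and real on $\Omega\cap\R$. We write $\phi\dress\theta\tilde\phi$ on $\Omega$ if there is an analytic map $U:\Omega\to SL(2,\C)$, unitary on $\Omega\cap\R$, such that
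\begin{equation}\label{rel}
U\Psi=\tilde\Psi e^{-i\theta\sigma_3}\qquad\text{in }\Omega\cap\C^+ .
\end{equation}
By default $\Omega=\C\setminus\{0\}$. The relation implies $\tilde a=a$, so it preserves $M$ and $P$. It can be inverted and composed, and the phases add.

The fundamental matrix of $\partial_x-X$ is entire in $k$ and lies in $SU(2)$ for real $k$. It transports (\ref{rel}) from $x=0$ to any other point, and it also shows that $\phi\dress{ky}\phi(\cdot+y)$. For any vector $c$, (\ref{rel}) gives
\begin{equation}\label{key}
a\,Uc=e^{-i\theta}\det(c,\psi_+)\,\tilde\psi_--e^{i\theta}\det(c,\psi_-)\,\tilde\psi_+ .
\end{equation}
This identity controls $U$ through the next lemma.

\begin{lemma}\label{local}
Let $D^+$ be the upper half of a disc centred on $\R$. Let $G_n$ be analytic near $\overline{D^+}$, with $|G_n|\le1$ on the diameter and $|a_nG_n|\le C$ in $D^+$. Suppose that $a_n$ are analytic in $\C^+$, with $|a_n|\le1$ and $a_n\to a\not\equiv0$. Then $\log|G_n|\le C'\im k$ on the concentric half disc of half the radius, with $C'$ independent of $n$ for large $n$.
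\end{lemma}
\begin{proof}
We may take $C\ge1$. Let $w_n\ge0$ be the Poisson integral in $D^+$ of the function equal to $\log(C/|a_n|)$ on the arc and to $0$ on the diameter. Subharmonicity of $\log|G_n|$ and of $\log|a_n|$ gives
\[
\log|G_n|\le w_n\le\log(C/|a_n|).
\]
So $w_n$ is bounded in $n$ at a point where $a\ne0$. Since $w_n$ is nonnegative, harmonic and zero on the diameter, the boundary Harnack inequality gives the claim.
\end{proof}

\begin{lemma}\label{unique}
Given $\phi$ and $\theta$, there is at most one $\tilde\phi\in\E$ with $\phi\dress\theta\tilde\phi$.
\end{lemma}
\begin{proof}
By composition it is enough to treat $\theta=0$. By (\ref{key}) the function $aU$ is bounded in $\C^+$. It vanishes at the zeros of $a$ to at least the same order, so $f=aU/\mathcal B$ is bounded as well. We have $\mu[f]=\nu$ away from $0$, and $\nu(\{0\})=0$. Thus $\mu[f]\ge\nu$, and (\ref{poisson}) gives $|U|\le1$ in $\C^+$. As $\det U=1$, the analytic matrix $U$ is unitary throughout $\C^+$, hence constant, hence equal to $U(i\infty)=I$. The same holds at every $x$. Therefore $\tilde\Psi=\Psi$ and $\tilde\phi=\phi$.
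\end{proof}

\begin{lemma}\label{closure}
Let $\phi_n\to\phi$ in $\E$, and let $\phi_n\dress{\theta_n}\tilde\phi_n$ on annuli which exhaust $\C\setminus\{0\}$. If $\theta_n\to\theta$ locally uniformly, then $\tilde\phi_n$ converges in $\E$ to a field $\tilde\phi$ with $\phi\dress\theta\tilde\phi$.
\end{lemma}
\begin{proof}
The sequence $\tilde\phi_n$ is bounded. Pass to a subsequence with $\tilde\phi_n\rightharpoonup\tilde\phi$ as in Lemma \ref{weak}. By the same lemma $\Psi_n\to\Psi$ and $a_n\to a$.

By (\ref{key}), $|a_nU_n|\le2e^{|\im\theta_n|}$. Hence $U_n$ is locally bounded in $\C\setminus\{0\}$. In $\C^+$ this follows from the maximum principle on small circles avoiding the zeros of $a$, near $\R$ from Lemma \ref{local}, and below $\R$ from $U_n(\bar k)^*=U_n(k)^{-1}$. A further subsequence converges to some $U$, and
\[
U\psi_\pm=e^{\pm i\theta}d_\pm\tilde\psi_\pm,\qquad a=d_-d_+\tilde a .
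\]
The first equation shows that $d_\pm$ have no zeros. With Lemma \ref{zero} it also shows that $\mu[d_\pm]=0$ away from $0$. The second gives $\mu[d_\pm]\le\nu$, so there is no atom at $0$. Thus $d_\pm=1$ and $\phi\dress\theta\tilde\phi$.

By (\ref{trace}), $\tilde\phi$ has the same $M+P$ as $\phi$, and this is the limit of the values for $\tilde\phi_n$. The convergence is therefore strong. Lemma \ref{unique} removes the need for subsequences.
\end{proof}

Existence now follows from real B\"acklund transformations. Let $\kappa\neq0$ be real, with $a(i|\kappa|)\ne0$. This holds whenever $|\kappa|$ is large or small enough. Let $\omega(x)$ be the polar angle of the real vector $\psi_-(x,i\kappa)$ if $\kappa>0$, and that of $\psi_+(x,i|\kappa|)$ minus $\pi/2$ if $\kappa<0$. By (\ref{bounds}) and $|\psi_\pm|\ge|a|$,
\[
\omega_x=\frac u2-\kappa\sin2\omega,\qquad \sin\omega\in L^2,\qquad\sin\omega(\pm\infty)=0 .
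\]
Define
\begin{equation}\label{back}
\tilde\phi=4\omega-\phi,\qquad \tilde u=u-4\kappa\sin2\omega,\qquad
\mathcal D=k-i\kappa(\cos2\omega\,\sigma_3+\sin2\omega\,\sigma_1).
\end{equation}
Then $\tilde\phi\in\E$, and comparing powers of $k$ shows that $\mathcal D_x=\tilde X\mathcal D-\mathcal DX$. Since $\mathcal D\to k-i\kappa\sigma_3$ at both ends of the line, we get $\mathcal D\Psi=\tilde\Psi(k-i\kappa\sigma_3)$. Note that $-\tilde\phi$ has Jost matrix $\sigma_3\tilde\Psi\sigma_3$. Taking for $U$ the matrices $\mathcal D/(k\sqrt{1+\kappa^2/k^2})$ and $i\sigma_3\mathcal D/(\kappa\sqrt{1+k^2/\kappa^2})$, we obtain
\begin{equation}\label{steps}
\phi\dress{\arctan(\kappa/k)}\tilde\phi\quad\text{on }|k|>|\kappa|,\qquad\qquad
\phi\dress{-\arctan(k/\kappa)}-\tilde\phi\quad\text{on }0<|k|<|\kappa| .
\end{equation}

These steps approximate every $\theta=\sum_{j=-1}^NF_jk^{2j+1}$. The term $F_{-1}/k$ is the limit of $n\arctan(F_{-1}/nk)$. For the polynomial part consider $\sum_{l=1}^{N+1}m_l\arctan(k/nl)$. Matching its first $N+1$ odd Taylor coefficients with $F_0,\dots,F_N$ is a Vandermonde system, with real solution $m_l=O(n^{2N+1})$. Rounding the $m_l$ to integers costs $O(1/n)$ on compact sets, and the higher Taylor terms are $O(n^{-2})$.

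Lemma \ref{closure} therefore produces, for every $\phi\in\E$, a unique field $\Phi_\theta\phi$ with $\phi\dress\theta\Phi_\theta\phi$. It depends continuously on $(F_{-1},\dots,F_N,\phi)$, and $\Phi_\theta\Phi_{\theta'}=\Phi_{\theta+\theta'}$.

It remains to identify this action with (\ref{hier}). By a smooth solution we mean one for which $e^{i\phi}-1$ is continuous in $t$ with values in every $H^m$, and (\ref{hier}) holds after integration in $t$. Given such a solution, solve $U_t=TU$ with $U|_{t=0}=I$. The matrix $U$ is analytic for $k\ne0$ and lies in $SU(2)$ for real $k$. Zero curvature gives $U_x=X(t)U-UX(0)$, and $U\to e^{-i\theta(t)\sigma_3}$ as $|x|\to\infty$. So $U$ maps Jost solutions to Jost solutions as in (\ref{rel}), and
\begin{equation}\label{sol}
\phi(t)=\Phi_{\theta(t)}\phi_0 .
\end{equation}

Conversely, let $\phi_0$ be smooth. For $j\ge1$ the equation $u_\tau=K_j[u]$ has a global flow which is continuous on $\R\times H^m$ for all large $m$. Indeed, local well-posedness for either sign of the nonlinearity is Theorem 1 of \cite{grunrock}, and the polynomial conservation laws bound the $H^m$ norms, as in Corollary 1 there. Integrating $\phi_\tau=\partial_x^{-1}K_j[u]$ gives a smooth solution, which equals $\Phi_{\tau k^{2j+1}}\phi_0$ by (\ref{sol}). The flow $j=0$ is translation.

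For $j=-1$, apply the first step in (\ref{steps}) $n$ times with $\kappa=\tau/n$. By (\ref{small}) and its mirror image, $\sin2\omega=\sin\phi+O(|\kappa|^{1/2})$ uniformly at each step. Sum (\ref{back}) over the steps and apply Lemma \ref{closure} to the intermediate fields. We find that $\phi(\tau)=\Phi_{\tau/k}\phi_0$ satisfies
\[
u(\tau)=u_0-4\int_0^\tau\sin\phi(\tau')\,d\tau' .
\]
If $u$ is continuous in $H^m$, then $\sin\phi$ is continuous in $H^{m+1}$. By induction this solution is smooth.

Composing the flows shows that $\Phi_\theta\phi_0$ is continuous in $(F_{-1},\dots,F_N)$ in every Sobolev norm. By the group law, the partial derivatives of its $u$ are $K_j[u]$ and $-4\sin\phi$, and these are continuous. The chain rule then shows that (\ref{sol}) solves (\ref{hier}). We have proved the following.

\begin{theorem}
Let the coefficients $f_j$ be locally integrable. For smooth $\phi_0$, eqn.~(\ref{hier}) has a unique global smooth solution, given by (\ref{sol}). The same formula defines the unique continuous extension of the solution map to $\E\to C(\R;\E)$. The field $\phi(t)$ depends on the coefficients only through the numbers $F_j(t)$, and $a(k)$, $M$ and $P$ are conserved.
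\end{theorem}

From now on, the solution with data $\phi_0\in\E$ means (\ref{sol}).

\section{Resolution into Solitons}

We first identify the soliton states. At a zero $z_j$ the norming constant is defined by $\psi_-(z_j)=\gamma_j\psi_+(z_j)$. By (\ref{rel}), $\Phi_\theta$ multiplies it by $e^{2i\theta(z_j)}$.

A soliton state with simple zeros is determined by the $z_j$ and $\gamma_j$. Indeed, for two states with the same data, (\ref{key}) with $\theta=0$ shows that $\mathcal B\tilde\Psi\Psi^{-1}$ is bounded and vanishes at each $z_j$. So $\tilde\Psi\Psi^{-1}$ is bounded. Its boundary values are unitary, because the columns of $\Psi$ and $\tilde\Psi$ have length at most $1$ and $|\mathcal B|=1$ almost everywhere on $\R$. We conclude as in Lemma \ref{unique}.

With finitely many simple zeros these states are therefore the rational dressings of the vacuum \cite{FT}, that is, the multisolitons of \cite{gomes}. Put $\rho_j=\gamma_je^{2iz_jx}$. One step (\ref{back}) applied to $\phi=0$ with $\tan\omega=-\rho_1$ gives $\tan(\phi/4)=-\rho_1$. Two steps give Bianchi's formula
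\[
\tan\frac\phi4=\frac{z_2+z_1}{z_2-z_1}\,\frac{\rho_1-\rho_2}{1+\rho_1\rho_2}.
\]
Thus the kink with zero $z=i\eta$ and the breather with zeros $z=\xi+i\eta$, $-\bar z$ are $Q_z(\gamma e^{2izx})$, where
\begin{equation}\label{Q}
Q_z(\rho)=-4\arctan\rho\quad(\xi=0),\qquad
Q_z(\rho)=4\arctan\Big(\frac\eta\xi\,\frac{2\im\rho}{1+|\rho|^2}\Big)\quad(\xi>0).
\end{equation}
Repeated zeros correspond to the multiple-pole solutions.

Now fix $\phi_0\in\E$, with data $a$, $\nu$, $\psi_\pm$. Let $\lambda(t_n)\to\infty$, and let $x_n$ be any points. Then
\[
\phi_n:=\phi(\cdot+x_n,t_n)=\Phi_{\Theta_n}\phi_0,\qquad \Theta_n=kx_n+\theta(t_n,k).
\]
The sum $\Lambda_n$ of the moduli of the coefficients of $\Theta_n$ is at least $\lambda(t_n)$. After passing to a subsequence, $\Theta_n/\Lambda_n$ tends to a nonzero odd Laurent polynomial $\vartheta$, and $\phi_n\rightharpoonup\varphi$ as in Lemma \ref{weak}. In particular
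\begin{equation}\label{split}
a=d_-d_+a[\varphi],\qquad \nu=\mu[d_-]+\mu[d_+]+\nu[\varphi].
\end{equation}
The factors $d_-$ and $d_+$ record what has escaped to the left and to the right of $x_n$.

\begin{proposition}\label{prop}
The limit $\varphi$ is a soliton state. More precisely:
\begin{itemize}
\item[(a)] $\mu[d_-]=\nu$ on $\{\vartheta'>0\}$, and $\mu[d_+]=\nu$ on $\{\vartheta'<0\}$.
\item[(b)] $\nu[\varphi]$ has no atoms.
\item[(c)] Let $z$ be a zero of $a$ of order $m$. If $\im\vartheta(z)>0$, then $\ord_zd_-=m$. If $\im\vartheta(z)<0$, then $\ord_zd_+=m$. In all cases $\ord_za[\varphi]\le1+\ord_z\vartheta'$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $U_n$ be the matrix in (\ref{rel}) for $\phi_0\dress{\Theta_n}\phi_n$, and let $\psi_\pm^n$ be the Jost solutions of $\phi_n$.

(a) Let $s_0\ne0$ be real with $\vartheta'(s_0)>0$. On a small half disc $D^+$ centred at $s_0$ we have $\im\Theta_n\ge\epsilon\Lambda_n\im k$ for some $\epsilon>0$ and all large $n$. Put $G_n=e^{i\Theta_n}U_n$. By (\ref{key}),
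\[
aG_nc=\det(c,\psi_+)\,\psi^n_--e^{2i\Theta_n}\det(c,\psi_-)\,\psi_+^n .
\]
Hence $|aG_n|\le2$ in $D^+$, while $|G_n|=1$ on the diameter. The last term tends to zero in $D^+$. Lemma \ref{local} therefore gives, near $s_0$,
\[
|d_-|\,|\psi_+|\,|\psi_-[\varphi]|\le|a|\,e^{C'\im k}.
\]
By Lemma \ref{zero} this implies $\mu[d_-]\ge\nu$ near $s_0$, and (\ref{split}) forces equality. When $\vartheta'(s_0)<0$ we use $e^{-i\Theta_n}U_n$ instead.

(b) Choose a unit vector $c$ and a unit row vector $\ell$, and put
\[
g_n=\det(c,\psi_+)\,\ell\psi_-^n,\qquad h_n=\det(c,\psi_-)\,\ell\psi_+^n .
\]
These are bounded by $1$ and converge to functions $g,h$ with
\begin{equation}\label{gh}
gh=d_-d_+\,\det(c,\psi_+)\,\det(c,\psi_-)\,\big(\ell\psi_-[\varphi]\big)\big(\ell\psi_+[\varphi]\big).
\end{equation}
By (\ref{key}),
\[
H_n:=g_n-e^{2i\Theta_n}h_n=a\,e^{i\Theta_n}\ell U_nc .
\]
Let a dot denote the derivative in any analytic coordinate. Substituting $g_n=H_n+e^{2i\Theta_n}h_n$ gives the identity
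\begin{equation}\label{wronsk}
W_n:=\dot g_nh_n-g_n\dot h_n-2i\dot\Theta_ng_nh_n=\dot H_nh_n-H_n\big(\dot h_n+2i\dot\Theta_nh_n\big).
\end{equation}
The first expression contains no exponential of $\Theta_n$. The second is small wherever $a$ is small.

Suppose that $m_0=\nu(\{s_0\})>0$, so that $s_0\ne0$. Use the coordinate $\zeta=-1/(k-s_0)$, which maps $\C^+$ onto itself. By (\ref{poisson}), $|a|\le e^{-m_0\im\zeta}$. The half plane $\im\zeta\ge1$ corresponds to a disc tangent to $\R$ at $s_0$, whose closure avoids $k=0$. On this disc $|\dot\Theta_n|\le C\Lambda_n$, and $e^{i\Theta_n}U_n$ is bounded for each fixed $n$. Cauchy's estimates, applied to the two forms of (\ref{wronsk}), give for $\im\zeta\ge2$
\[
|W_n|\le C\Lambda_n,\qquad |W_n|\le C_ne^{-m_0\im\zeta},
\]
where only $C_n$ depends on $n$. Thus $e^{-im_0\zeta}W_n$ is bounded in this half plane, and is at most $Ce^{2m_0}\Lambda_n$ on its boundary. By the Phragm\'en--Lindel\"of principle the latter bound holds throughout. Dividing by $\Lambda_n$ and letting $n\to\infty$, we obtain
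\begin{equation}\label{atom}
|\dot\vartheta\,gh|\le C''e^{-m_0\im\zeta},\qquad\im\zeta\ge2 .
\end{equation}

We now choose $c$ and $\ell$. For a Jost solution $\psi$, consider the rows $\ell$ such that $\ell\psi=O(e^{-\epsilon\im\zeta})$ in $\C^+$ for some $\epsilon>0$. They form a linear subspace, which is proper by Lemma \ref{zero}. Outside it, $\ell\psi\not\equiv0$ and $\mu[\ell\psi]$ has no atom at $s_0$, by (\ref{poisson}). The same applies to the functionals $\det(c,\cdot)$. We may therefore arrange that the last four factors of (\ref{gh}) are nonzero functions with no atom at $s_0$.

Since $\dot\vartheta$ is a nonzero rational function, (\ref{type}) and (\ref{atom}) give $\mu[d_-d_+](\{s_0\})\ge m_0$. By (\ref{split}), $\nu[\varphi](\{s_0\})=0$. As $\nu[\varphi]\le\nu$, there are no other possible atoms.

(c) Choose $c$ and $\ell$ so that the last four factors of (\ref{gh}) do not vanish at $z$. Each $H_n$ vanishes at $z$ to order at least $m$. If $\im\vartheta(z)>0$, then $H_n\to g$ near $z$, so $\ord_zd_-=m$. If $\im\vartheta(z)<0$, then $e^{-2i\Theta_n}H_n\to-h$, so $\ord_zd_+=m$. In general, use (\ref{wronsk}) in the coordinate $k$. Each $W_n$ vanishes at $z$ to order at least $m-1$, and so does $\lim W_n/\Lambda_n=-2i\vartheta'gh$. Hence $\ord_z(d_-d_+)\ge m-1-\ord_z\vartheta'$, which is the last claim.

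Finally, by (a) and (\ref{split}), $\nu[\varphi]$ is carried by the finite set consisting of $0$ and the real zeros of $\vartheta'$. By (b) it vanishes.
\end{proof}

To pass from one location to the whole line we use the profile decomposition \cite{gerard,HK}. A bounded sequence $w_n$ in $H^1(\R)$ has a subsequence with the following property. There are at most countably many nonzero $V_l\in H^1$, and points $x_{l,n}$ with $|x_{l,n}-x_{l',n}|\to\infty$ for $l\ne l'$, such that
\[
w_n(\cdot+x_{l,n})\rightharpoonup V_l,\qquad
\lim_{L\to\infty}\limsup_{n\to\infty}\Big\|w_n-\sum_{l\le L}V_l(\cdot-x_{l,n})\Big\|_\infty=0 .
\]
The $L^\infty$ form follows from the usual $L^p$ form by interpolation with the $H^1$ bound.

\begin{theorem}
Let $\phi$ be the solution of (\ref{hier}) with any data $\phi_0\in\E$. Every sequence $t_n$ with $\lambda(t_n)\to\infty$ has a subsequence for which there are at most countably many nonzero soliton states $\varphi_l$, and mutually diverging centres $x_{l,n}$, such that
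\begin{equation}\label{res}
\lim_{L\to\infty}\limsup_{n\to\infty}\;\sup_{x\in\R}\Big|e^{i\phi(x,t_n)}-\exp\Big(i\sum_{l\le L}\varphi_l(x-x_{l,n})\Big)\Big|=0
\end{equation}
and
\begin{equation}\label{count}
\prod_la[\varphi_l]=\mathcal B .
\end{equation}
In particular, $e^{i\phi(t_n)}\to1$ uniformly if and only if $\phi_0$ has no eigenvalue. Conversely, if $\phi_0$ is not a soliton state, then (\ref{res}) cannot hold along any sequence on which $\lambda$ is bounded.
\end{theorem}

\begin{proof}
Apply the profile decomposition to $w_n=e^{i\phi(t_n)}-1$, which is bounded by Theorem 1. By a diagonal argument Proposition \ref{prop} applies at every centre. So $V_l=e^{i\varphi_l}-1$, where $\varphi_l$ is a soliton state and $a[\varphi_l]$ divides $\mathcal B$. Products of distinct translated $V_l$ tend to zero uniformly, and (\ref{res}) follows.

For (\ref{count}), let $z$ be a zero of $a$ of order $m$, and let $D\subset\C^+$ be a closed disc about $z$ containing no other zero. Let $p_n(x,k)$ be the first component of $\psi_-[\phi(t_n)]$. We claim that, for large $L$, $R$ and $n$, the function $p_n(x,\cdot)$ has no zero on $\partial D$ when $x$ lies outside the intervals $(x_{l,n}-R,x_{l,n}+R)$, $l\le L$.

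If not, a diagonal choice gives a subsequence and points $y_n$, diverging from every $x_{l,n}$, such that $p_n(y_n,\cdot)$ has a zero on $\partial D$. By (\ref{res}), $\phi(\cdot+y_n,t_n)\rightharpoonup0$. Lemma \ref{weak} then gives $p_n(y_n,\cdot)\to d_-$ along a subsequence, with $|d_-|\ge|a|>0$ on $\partial D$. This is a contradiction.

Let $Z_n(x)$ be the number of zeros of $p_n(x,\cdot)$ in $D$. By the claim it is locally constant outside the intervals. It equals $0$ near $x=-\infty$ and $m$ near $x=+\infty$. Fix $L$, and enlarge $R$ so that $p[\varphi_l](-R,\cdot)$ and $p[\varphi_l](R,\cdot)$ are close on $D$ to $1$ and to $a[\varphi_l]$, for each $l\le L$. By Lemma \ref{weak}, $p_n(x_{l,n}\pm R,\cdot)$ tends to $p[\varphi_l](\pm R,\cdot)$ times a factor $d_-$ which is the same for both signs and has no zero on $\partial D$. By Hurwitz's theorem, $Z_n$ increases by $\ord_za[\varphi_l]$ across the $l$-th interval when $n$ is large. Hence $\sum_{l\le L}\ord_za[\varphi_l]=m$ for all large $L$, which is (\ref{count}).

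For the converse, suppose that $\lambda(t_n)$ is bounded. By the continuity of $\Phi$, a subsequence of $\phi(\cdot-F_0(t_n),t_n)$ converges in $\E$ to a field with radiation measure $\nu\ne0$. If (\ref{res}) held, this field would be zero or a translate of some $\varphi_l$, and its radiation measure would vanish.
\end{proof}

Since the sequence $t_n$ is arbitrary, Theorem 2 describes all times at which $\lambda$ is large. By (\ref{trace}) and (\ref{count}), the solitons carry exactly the discrete part of $M$ and of $P$.

The profiles can be computed when the medium has an asymptotic direction. Suppose that, as $t\to+\infty$, or $t\to-\infty$, or along a given sequence,
\begin{equation}\label{dir}
\lambda(t)\to\infty,\qquad\frac{\theta(t,k)-F_0(t)k}{\lambda(t)}\to\vartheta_*(k).
\end{equation}
Define the velocity $v(k)=-\im\vartheta_*(k)/\im k$ in $\C^+$. On $\R\setminus\{0\}$ it extends to the group velocity $v(s)=-\vartheta_*'(s)$.

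Consider a profile which contains the zero $z$. Its limiting phase is $\vartheta=c_1k+c_2\vartheta_*$, with $c_2\ge0$ and $\vartheta\ne0$. Proposition \ref{prop}(c) requires $\im\vartheta(z)=0$. Therefore $c_2>0$ and
\begin{equation}\label{vel}
\vartheta=c_2\big(\vartheta_*+v(z)k\big),\qquad
\frac{\im\vartheta(k)}{\im k}=c_2\big(v(z)-v(k)\big),\qquad\vartheta'(s)=c_2\big(v(z)-v(s)\big).
\end{equation}
In particular, all zeros of one profile have the same velocity.

\begin{theorem}
Assume (\ref{dir}). Suppose that the zeros of $a$ are simple, that those with $\re z_j\ge0$ have distinct velocities, and that $\nu\{s:v(s)=v(z_j)\}=0$ for each $j$. Put
\begin{equation}\label{delta}
\delta_j=\prod_m\Big(\frac{z_j-z_m}{z_j-\bar z_m}\Big)^{\sgn(v(z_m)-v(z_j))}
\exp\Big(i\int\frac{\sgn\big(v(s)-v(z_j)\big)}{s-z_j}\,d\nu(s)\Big),
\end{equation}
where factors with exponent $0$ are omitted. Then, uniformly in $x$ and modulo $2\pi$,
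\begin{equation}\label{explicit}
\phi(x,t)=\sum_{\re z_j\ge0}Q_{z_j}\Big(\gamma_j\delta_j\,e^{2i(z_jx+\theta(t,z_j))}\Big)+o(1).
\end{equation}
The series converges uniformly in $x$ and $t$.
\end{theorem}

\begin{proof}
There are finitely many kinks, each breather satisfies $|Q_{z_j}|\le4\eta_j/\xi_j$, and $\sum\eta_j/|z_j|<\infty$. This gives the convergence of the series.

It suffices to prove (\ref{explicit}) along a subsequence of any given sequence, so we may use Theorem 2. By (\ref{count}) and (\ref{vel}), the profiles correspond bijectively to the sets $\{z_j,-\bar z_j\}$. Consider the profile $\varphi_l$ which contains $z_j$. By Proposition \ref{prop} and (\ref{vel}), $d_-$ contains exactly the zeros and the part of $\nu$ with $v<v(z_j)$, and $d_+$ contains those with $v>v(z_j)$. Hence $\delta_j=d_+(z_j)/d_-(z_j)$.

In the identity $\psi^n_-(z_j)=\gamma_je^{2i\Theta_n(z_j)}\psi_+^n(z_j)$, both vectors have nonzero limits. So $e^{2i\Theta_n(z_j)}$ has a nonzero limit, and the norming constant of $\varphi_l$ is $\gamma_j\delta_j\lim e^{2i\Theta_n(z_j)}$. By (\ref{Q}), $\varphi_l(x-x_{l,n})$ differs from the $j$-th term of (\ref{explicit}) by $o(1)$, uniformly in $x$. Now (\ref{res}) gives the result.
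\end{proof}

Each term of (\ref{explicit}) is an exact nonautonomous soliton of \cite{gomes}. The factor $\delta_j$ has the form familiar from the steepest descent method \cite{CL}, but here $\nu$ may be singular and the product may be infinite.

\section{Applications}

We return to the optical model (\ref{mixed}), where $t$ is the propagation distance and $x$ the retarded time. According to Theorem 2, a pulse with radiation resolves into solitons precisely when $|A|+|B|\to\infty$. For instance, a periodic stack of layers resolves every pulse unless $\alpha$ and $\beta$ both have zero mean. In that case Theorem 1 shows that every pulse is restored exactly after each period.

\subsection{Transition mKdV-SG}

Let $(\alpha,\beta)\to(\alpha_-,0)$ as $t\to-\infty$ and $(\alpha,\beta)\to(0,\beta_+)$ as $t\to+\infty$, with $\alpha_->0>\beta_+$. This includes the step-like media plotted in \cite{gomes}. The limiting directions and velocities are
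\[
\vartheta_*=-k^3,\quad v=3\xi^2-\eta^2\quad(t\to-\infty),\qquad\qquad
\vartheta_*=\frac1k,\quad v=\frac1{|k|^2}\quad(t\to+\infty).
\]
Every pulse of finite energy thus enters as a collection of mKdV soliton states and leaves as a collection of SG soliton states with the same eigenvalues. In the nonresonant case the transition multiplies the $j$-th norming constant by $\delta_j^+/\delta_j^-$, the ratio of the two values of (\ref{delta}). The details of the interface enter only through $A(t)$ and $B(t)$.

Take a pulse with a single eigenvalue $i\eta$ and arbitrary radiation, with $\nu(\{\pm\eta\})=0$. By (\ref{explicit}), as $t\to\pm\infty$ it approaches a kink centred at
\[
x=4\eta^2A(t)-\frac{B(t)}{4\eta^2}+x_\pm,\qquad x_\pm=\frac{\log|\gamma\delta^\pm|}{2\eta}.
\]
The sign in (\ref{delta}) is always positive for $t\to-\infty$, and equals $\sgn(\eta-|s|)$ for $t\to+\infty$. Therefore
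\begin{equation}\label{shift}
x_+-x_-=\int_{|s|>\eta}\frac{d\nu(s)}{s^2+\eta^2}.
\end{equation}
Only the radiation with $|s|>\eta$ displaces the kink. For $\nu=0$ we recover the trajectory of \cite{gomes}.

\subsection{Transition mKdV-SG-mKdV}

Suppose now that $(\alpha,\beta)\to(\alpha_0,0)$ at both ends, with $\alpha_0>0$. Then $\vartheta_*=\pm k^3$ as $t\to\pm\infty$, and in the nonresonant case $\delta_j^-=1/\delta_j^+$. For a pulse with a single eigenvalue $i\eta$ there is no resonance, and
\[
x_+-x_-=\int_\R\frac{d\nu(s)}{s^2+\eta^2}.
\]
The displacement caused by the radiation is thus independent of the width and shape of the sine-Gordon layer.

\subsection{Bound states}

Let $|A|+|B|\to\infty$ with a limiting ratio $\alpha_*:\beta_*$. For a suitable normalization, $\vartheta_*=4\alpha_*k^3-\beta_*/(4k)$ and
\[
v(k)=4\alpha_*(\eta^2-3\xi^2)-\frac{\beta_*}{4(\xi^2+\eta^2)}.
\]
The numbers $\eta^2-3\xi^2$ and $\xi^2+\eta^2$ determine $|\xi|$ and $\eta$. So two distinct points of the closed first quadrant have equal velocities for at most one ratio. We apply this to pairs of eigenvalues, and to pairs formed by an eigenvalue and an atom of $\nu$.

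By Proposition \ref{prop}(c) and (\ref{vel}), a profile can have a multiple zero at $z$ only if $\vartheta_*'(z)+v(z)=0$. The coefficient of $\alpha_*$ in this equation is $8\eta(3i\xi-\eta)\ne0$, so again at most one ratio is excluded. We obtain the following consequence of mixing the two flows.

\medskip\noindent
\emph{For each $\phi_0\in\E$ there is an at most countable set of ratios $\alpha_*:\beta_*$ outside which every profile in Theorem 2 is a single kink or a single breather. If the eigenvalues of $\phi_0$ are simple, then (\ref{explicit}) holds for all ratios outside this set.}
\medskip

Exceptional ratios do occur. Take constant coefficients with $\beta=-16\eta^4\alpha\neq0$. Then $\vartheta=\vartheta_*+v(i\eta)k$ vanishes to second order at $\pm i\eta$. For a double-pole soliton with eigenvalue $i\eta$, the matrix $\Psi$ is rational and unitary on $\R$, and $\Psi e^{-it\vartheta\sigma_3}\Psi^{-1}$ has no pole at $\pm i\eta$. This soliton is therefore fixed by $\Phi_{t\vartheta}$, and it travels without change of shape.

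\bigskip

In conclusion, the soliton transitions of \cite{gomes} govern the asymptotic behaviour of every finite energy solution of the mixed hierarchy, in every medium whose integrated coefficients escape to infinity. The radiation disappears in the uniform norm and, in the nonresonant case, leaves only the shifts (\ref{delta}). Our argument gives no rate of decay and no asymptotic form for the radiation itself. For the pure equations these are available under the stronger hypotheses of \cite{CL,CLL}.

\end{document}
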